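\documentclass[10pt,journal]{IEEEtran}
\usepackage{cite,amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{definition}\newtheorem{remark}{Remark}
\theoremstyle{definition}\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RBT}{R_{\mathrm{BT}}}
\newcommand{\RSL}{R_{\mathrm{SL}}}

\begin{document}
\title{Single-Letter Coding Is Superpolynomially Suboptimal for Multiple Access Channel Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how far the single-letter inner bounds for two-encoder channel simulation and function computation can be from the optimum. They are known to be loose in examples, which leaves open whether they are always approximately right. We show that they are not. For every $k$, we construct two correlated sources and a Boolean function of their modulo-two sum that can be computed with zero error at sum rate $O(\log^2 k)$. The Berger--Tung bound and the inner bounds for multiple access channel simulation require sum rate $\Omega(k)$ for this function, even with unlimited shared randomness and error probability $0.49$ per letter. The same is true after adding a K\"orner--Marton, Ahlswede--Han or nested linear coding layer. The example also shows that the direct sum property fails superpolynomially for two-party simultaneous message protocols with correlated inputs. Finally, we prove that for every Boolean function the Berger--Tung sum rate, given any fixed slack in the error probability, is at most exponential in the optimal sum rate.
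\end{abstract}

\section{Introduction}

How much can two separate encoders gain by processing many source letters together? With a single encoder, the gain is limited. The optimal rate for simulating a channel is a single-letter mutual information~\cite{BSST,Cuff}, and a code of blocklength one already achieves it up to a logarithmic overhead~\cite{Harsha}. With decoder side information, blocklength one loses only a constant factor once a small error is tolerated~\cite{BR}.

With two encoders, the basic scheme is that of Berger and Tung~\cite{Berger,Tung}: each encoder passes its source through a test channel and bins the result. Haddadpour et al.~\cite{Hadd} adapted it to channel simulation. Kurri et al.~\cite{KRPP} extended that inner bound to encoders that share randomness. They also showed that the bound of~\cite{Hadd} is tight when the sources are conditionally independent given the decoder's side information, the encoders share no randomness, and one of them shares unlimited randomness with the decoder. Other tightness results cover function computation under conditional independence~\cite{ST} and source reproduction at low distortion~\cite{CSX}. For general correlated sources, the problem is left open in~\cite{KRPP}.

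The Berger--Tung scheme is not optimal in general. K\"orner and Marton~\cite{KM} beat it with linear codes, and their idea led to the single-letter bounds of Ahlswede and Han~\cite{AH} and Krithivasan and Pradhan~\cite{KP}. Further strict improvements use common components~\cite{WKA}, short quantizers~\cite{SP}, and multi-letter extensions of the Ahlswede--Han scheme~\cite{TW}. These results are compatible with single-letter coding being optimal up to a constant factor. The ratio of the two rates in the K\"orner--Marton example does grow without bound as the sources become identical. However, that gap disappears if any fixed distortion is allowed, and a single-letter algebraic layer removes it altogether.

In this paper, we show that these single-letter bounds do not approximate the optimal sum rate within any constant factor, or within any polynomial. The gap survives both a large distortion and an algebraic layer. To our knowledge, no unbounded multiplicative gap of this kind was known.

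The question has a counterpart in communication complexity. There, a code of blocklength one is a \emph{simultaneous message protocol}, and a \emph{direct sum theorem} says that $n$ instances cost about $n$ times as much as one. For simultaneous messages, such theorems hold for product input distributions and for worst-case inputs ranging over a product set~\cite{CSWY,JRS03,JRS05,JK}. For one-way protocols, and for interactive protocols with boundedly many rounds, they hold under every input distribution~\cite{BR}. Ganor, Kol and Raz~\cite{GKR} refuted the direct sum property for interactive protocols, and their example needs many rounds. We show that with correlated inputs it already fails for one round of simultaneous messages.

The work closest to our converse is by Gavinsky and Pudl\'ak~\cite{GP}. They showed that a random graph of degree $\mathrm{poly}(k)$ is indistinguishable from a complete graph by $k$-bit simultaneous messages. We iterate this fact inside a group, in the manner of the generator of Impagliazzo, Nisan and Wigderson~\cite{INW} and of derandomized squaring~\cite{RV}. Our code rests on an idea familiar from unsourced random access~\cite{Pol}: an unordered collection of words from a common dictionary is much cheaper to describe than an ordered one.

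\noindent\textbf{Main Contributions.}
\begin{itemize}
\item We construct a Boolean function whose zero-error sum rate is $O(\log^2k)$, while the single-letter bounds, with or without an algebraic layer, need $\Omega(k)$ at every fixed distortion below $1/2$ (Theorem~\ref{thm:main}).
\item We show that one letter of this problem needs more than $k$ bits per encoder, even with common randomness. Thus the direct sum property fails for two-party simultaneous messages (Theorem~\ref{thm:ds}).
\item We show that the gap is never more than exponential (Theorem~\ref{thm:exp}).
\end{itemize}

Section~\ref{sec:model} describes the model. Section~\ref{sec:gap} states the separation and gives the example, and Section~\ref{sec:exp} gives the general upper bound. The proofs are in Section~\ref{sec:proofs} and the appendices.

\section{System Model}\label{sec:model}

We use the network of~\cite{KRPP} without decoder side information. The pairs $(X_{1t},X_{2t})$, $t=1,\dots,n$, are i.i.d.\ with p.m.f.\ $q_{X_1X_2}$ on a finite alphabet. The target is $Y_t=f(X_{1t},X_{2t})$ for a Boolean function $f$. Logarithms are to base two, and constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless a parameter is declared fixed.

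\begin{defn}
In an $(n,R_1,R_2)$ \emph{code}, encoder $j$ maps $X_j^n$ to a message $M_j$ of at most $nR_j$ bits, and the decoder maps $(M_1,M_2)$ to $\hat Y^n$. The \emph{distortion} of the code is $\frac1n\sum_t\Pr(\hat Y_t\ne Y_t)$. The \emph{optimal sum rate} $R^*(\Delta)$ is the infimum of $R_1+R_2$ over sequences of codes whose distortion has limit superior at most $\Delta$.
\end{defn}

Randomness does not lower $R^*(\Delta)$, since its best realization can be fixed. Channel simulation in the sense of~\cite{KRPP} asks for more, namely $\Pr(\hat Y^n\neq Y^n)\to0$. The code in our example never errs, so it meets both criteria.

\begin{defn}
A \emph{$k$-bit one-shot protocol} is a code of blocklength one in which each encoder sends at most $k$ bits and all three nodes share unlimited randomness.
\end{defn}

The next definition covers the single-letter bounds that we compare with. In it, $X_0$ is any random variable that is a function of $X_1$ and also a function of $X_2$.

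\begin{defn}\label{def:sl}
A \emph{single-letter scheme} is a p.m.f.\ on finite alphabets of the form
\begin{align*}
&q(x_1,x_2)\,p(t)\,p(u_0|x_0,t)\prod_{j=1}^2p(u_j,w_j|x_j,u_0,t)\\
&\qquad\times p(\hat y|u_1,u_2,w_1+w_2,t),
\end{align*}
where $W_1,W_2$ take values in $\F_\ell^r$ for some prime $\ell$ and some $r$. With $W=W_1+W_2$, its \emph{cost} is
\begin{align}
&I(U_1,U_2;X_1,X_2,U_0|T)\label{eq:cost}\\
&+\sum_{j=1}^2\big[H(W|U_1,U_2,T)-H(W_j|X_j,U_0,U_j,T)\big].\notag
\end{align}
Let $\RSL(\Delta)$ be the infimum of the cost over schemes with $\Pr(\hat Y\ne Y)\le\Delta$. Let $\RBT(\Delta)$ be the same infimum with $U_0,W_1,W_2$ constant.
\end{defn}

\begin{remark}\label{rem:special}
$\RBT$ is the Berger--Tung sum rate, and $\RSL\le\RBT$. When $W_1,W_2$ are constant, \eqref{eq:cost} is the sum-rate constraint in the inner bounds of \cite[Theorems 1 and 4]{KRPP}, which is present whatever the shared randomness rates. When $U_0$ is constant and $W_j$ is a function of $(X_j,U_j)$, it is the Ahlswede--Han sum rate, which includes that of K\"orner and Marton. General $W_j$ give the rates of one layer of nested linear codes over a prime field, as in~\cite{KP}. We only bound $\RSL$ from below, so we do not need every value of \eqref{eq:cost} to be achievable.
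\end{remark}

\section{Single-Letter Coding Can Be Superpolynomially Suboptimal}\label{sec:gap}

Our main result is the following.

\begin{theorem}[Superpolynomial Gap]\label{thm:main}
For every integer $k\ge2$, there are sources $X_1,X_2$, each uniform on a finite vector space over $\F_2$, and a Boolean function $f$ of $X_1+X_2$ with the following properties.
\begin{enumerate}
\item[(i)] A deterministic code with linear encoders computes $f$ with zero error at sum rate $O(\log^2k)$.
\item[(ii)] For every $\beta\in(0,\frac12]$,
\[
\RBT\big(\tfrac12-\beta\big)\ \ge\ \RSL\big(\tfrac12-\beta\big)\ \ge\ \frac{\beta k}{864}-1 .
\]
\end{enumerate}
\end{theorem}

In particular, let the channel to be simulated be $f$ followed by a binary symmetric channel with any fixed crossover probability below $\frac12$. It can be simulated exactly at sum rate $O(\log^2k)$ without shared randomness. By Remark~\ref{rem:special}, the inner bounds of \cite[Theorems 1 and 4]{KRPP} require $\Omega(k)$.

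Part (ii) is derived from a statement about arbitrary one-shot protocols.

\begin{theorem}[Failure of the Direct Sum Property]\label{thm:ds}
For the sources and function of Theorem~\ref{thm:main}, every $k$-bit one-shot protocol is correct with probability at most $\frac12+\frac1k$. In contrast, any $4^k$ input pairs from the support of $q_{X_1X_2}$ can be handled together, deterministically and without error, using $O(\log^2k)$ bits per pair.
\end{theorem}

This does not conflict with the worst-case theorems of~\cite{JRS05,JK}. They concern protocols that answer each valid instance even when the other instances are arbitrary. Our code uses the fact that all its input pairs lie in the support.

The example needs a noise distribution that has few atoms and yet looks uniform to one-shot protocols. Write $\pi$ for the uniform distribution and $*$ for convolution.

\begin{defn}\label{def:test}
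Let $V$ be a finite vector space over $\F_2$. A \emph{$k$-bit test} on $V$ is a function
\[
F(z)=\E\big[h\big(a(X),b(X+z)\big)\big],\qquad z\in V,
\]
where $X\sim\pi$, $a,b:V\to\{0,1\}^k$, and $h$ takes values in $[-1,1]$. The triple $(a,b,h)$ may be random, independent of $X$. For distributions $\sigma,\sigma'$ on $V$, let
\[
\|\sigma-\sigma'\|_k=\sup_F\big|\E_\sigma F-\E_{\sigma'}F\big|,
\]
where the supremum is over all $k$-bit tests.
\end{defn}

\begin{prop}[Pseudorandom Noise with Few Atoms]\label{prop:prg}
For every $k\ge2$, there is an integer $\Lambda\ge64$ with $\log\Lambda=O(\log^2k)$ such that the following holds. For every $D\ge4^k$, there is a list of $\Lambda D$ vectors in $\F_2^D$ whose empirical distribution $\sigma$ satisfies $\|\sigma-\pi\|_k\le1/(4k^3)$.
\end{prop}

\begin{prop}[Independent Copies Do Not Help]\label{prop:prod}
Suppose $\|\sigma-\pi\|_k\le\delta\le\frac14$ on $V$, and let $\nu=\sigma*\sigma$. Then, for every $g\ge1$,
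\[
\|\nu^{\otimes g}-\pi^{\otimes g}\|_k\le8k^2\delta\qquad\text{on }V^g .
\]
\end{prop}

These are proved in Appendices~\ref{app:prg} and~\ref{app:prod}. It is essential that the second bound does not depend on $g$. We will take $g=4^k$, for which the usual hybrid bound $g\delta$ says nothing.

\begin{example}\label{ex}
Fix $k\geq2$, take $\Lambda$ from Proposition~\ref{prop:prg}, and set
\[
g=4^k,\quad \rho=8\lceil\log\Lambda\rceil,\quad D=\rho g,\quad V=\F_2^D .
\]
Let $S$ be the list of $m=\Lambda D$ vectors given by the proposition, and let $\sigma$ be its empirical distribution. Let $\mathcal N\subseteq V$ be the set of sums of at most $4g$ entries of $S$, including the empty sum. Repeated entries cancel in pairs, so
\[
|\mathcal N|\le\sum_{i\le4g}\binom mi\le\Big(\frac{em}{4g}\Big)^{4g}=\Big(\frac{e\Lambda\rho}{4}\Big)^{4g}.
\]
Since $\Lambda\ge64$, we have $1+4\log(e\Lambda\rho/4)<\rho$, and hence $2^g|\mathcal N|<2^D$. By a union bound over a uniformly random choice, there exist $v_1,\dots,v_g\in V$ such that
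\begin{equation}\label{eq:avoid}
\sum_{i=1}^g y_iv_i\notin\mathcal N\quad\text{for all nonzero }(y_1,\dots,y_g)\in\F_2^g.
\end{equation}

A source letter consists of $g$ \emph{blocks} in $V$, written $X_j[1],\dots,X_j[g]$. Let $X_1$ be uniform on $V^g$, let $Y$ be a uniform bit, and let $N[1],\dots,N[g]\sim\sigma*\sigma$, all independent. Set
\begin{equation}\label{eq:source}
X_2[i]=X_1[i]+N[i]+Yv_i,\qquad i=1,\dots,g.
\end{equation}
Define $f(x_1,x_2)=1$ if and only if $x_1[1]+x_2[1]\in v_1+S+S$. By \eqref{eq:avoid}, the sets $S+S$ and $v_1+S+S$ are disjoint. Therefore $Y=f(X_1,X_2)$.
\end{example}

The idea behind the example is as follows. Identifying the noise in one block takes about $2\log m=\Theta(k)$ bits, and to a protocol with only $k$ bits the noise looks uniform. However, all blocks draw their noise from the same list. Adding one block from each of $g$ letters forgets which noise came from which letter. The total noise is then described by $O(\log(m/g))=O(\log^2k)$ bits per letter. Using a different block of each letter keeps the $g$ target bits apart.

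\begin{remark}
For fixed $\beta$, the order of the bound in Theorem~\ref{thm:main}(ii) is right for $\RSL$. K\"orner--Marton coding of the first block has cost at most $2(2\log m+1)=O(k)$.
\end{remark}

\begin{remark}
The gap does not depend on zeros of the source p.m.f.\ or on common components. Fix $\Delta>0$, and mix $q_{X_1X_2}$ with the uniform distribution on $V^g\times V^g$, giving the latter weight $\eta=\min\{\Delta/g,1/k\}$. The same code has distortion at most $g\eta\le\Delta$, and $k$-bit one-shot protocols are correct with probability at most $\frac12+\frac2k$. The proof of Theorem~\ref{thm:main}(ii) goes through with the case distinction at $\beta=4/k$. Thus there are full-support sources with $R^*(0.01)=O(\log^2k)$ and $\RSL(0.49)=\Omega(k)$.
\end{remark}

\section{The Gap Is at Most Exponential}\label{sec:exp}

The sum rate of the code in Example~\ref{ex} grows with $k$. Some growth is unavoidable.

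\begin{theorem}[General Upper Bound]\label{thm:exp}
For all finite sources, all Boolean functions $f$, all $\Delta\ge0$ and all $\epsilon\in(0,1]$,
\[
\RBT(\Delta+\epsilon)\le2^{300(R^*(\Delta)+1)/\epsilon}.
\]
\end{theorem}

Let $\Psi(R)$ be the supremum of $\RBT(\frac13)$ over all sources and Boolean functions with $R^*(0)\le R$. Theorems~\ref{thm:main} and~\ref{thm:exp} give, as $R\to\infty$,
\[
2^{\Omega(\sqrt R)}\le\Psi(R)\le2^{O(R)}.
\]
We have not closed the gap between the two exponents. The square root comes only from Proposition~\ref{prop:prg}: improving it to $\log\Lambda=O(\log k)$ would give $\Psi(R)=2^{\Theta(R)}$. We also note that Example~\ref{ex} is obtained by the probabilistic method and has alphabets of size doubly exponential in $k$.

\section{Proofs}\label{sec:proofs}

The following lemma turns single-letter expressions into one-shot protocols. For $s=1$, it is a form of the known one-shot compression results~\cite{Harsha,BR,LA}. The case $s=2$ handles the algebraic layer. Both cases are proved in Appendix~\ref{app:oneshot}.

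\begin{lemma}\label{lem:oneshot}
Let $s\in\{1,2\}$, and let $A_1,\dots,A_s,Z$ be finite-valued random variables. Given these, let $W_1,\dots,W_s\in\F_\ell^r$ be independent with $W_j\sim p_j(\cdot|A_j)$, and put $W=\sum_jW_j$. Suppose that
\[
H(W|Z)-H(W_j|A_j)\le R\qquad\text{for every }j.
\]
For every $\epsilon\in(0,1]$, there is a protocol with common randomness with the following properties. Encoder $j$ observes $A_j$, generates $\tilde W_j$, and sends at most $72(R+1)/\epsilon$ bits. The decoder observes $Z$ and the messages, and outputs $\tilde W$. Averaged over $(A_1,\dots,A_s,Z)$, the conditional law of $(\tilde W_1,\dots,\tilde W_s,\tilde W)$ is within total variation distance $\epsilon$ of that of $(W_1,\dots,W_s,W)$.
\end{lemma}

When $s=1$, any finite alphabet for $W_1$ is allowed, since it can be embedded in some $\F_2^r$.

\subsection{Achievability Proofs}

\subsubsection{Proof of Theorem~\ref{thm:main}(i)}
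Use blocklength $g$ in Example~\ref{ex}. Encoder $j$ adds the $t$-th block of its $t$-th letter over all $t$, and sends
\[
M_j=\sum_{t=1}^gX_{jt}[t]\in V .
\]
By \eqref{eq:source},
\[
M_1+M_2=\sum_{t=1}^gN_t[t]+\sum_{t=1}^gY_tv_t ,
\]
and the first sum is a sum of $2g$ entries of $S$. Suppose two input sequences in the support give the same value of $M_1+M_2$, with targets $y^g$ and $\bar y^g$. Then $\sum_t(y_t+\bar y_t)v_t\in\mathcal N$, so $y^g=\bar y^g$ by \eqref{eq:avoid}. Hence $M_1+M_2$ determines $Y^g$. The sum rate is $2D/g=2\rho=O(\log^2k)$. Longer sequences are split into groups of $g$ letters, with the fewer than $g$ remaining letters sent uncoded. This also proves the second statement of Theorem~\ref{thm:ds}.\hfill$\square$

\subsubsection{Proof of Theorem~\ref{thm:exp}}
Take a deterministic code with $R_1\le R^*(\Delta)+1$ and distortion at most $\Delta+\epsilon/2$. Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of the sources. Identify $(X_1,X_2)$ with $(X_{1Q},X_{2Q})$, and set
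\[
U=\big(Q,\,M_1,\,X_1^{Q-1},\,(X_{2t})_{t\ne Q}\big).
\]
Since the letters are independent, $U\to X_1\to X_2$ is a Markov chain, and
\begin{align*}
H(U|X_2)-H(U|X_1)&=I(U;X_1|X_2)\\
&=\frac1n\sum_tI(M_1;X_{1t}|X_1^{t-1},X_2^n)\\
&=\frac1nI(M_1;X_1^n|X_2^n)\le R_1 .
\end{align*}
Moreover, $\hat Y_Q$ is a function of $(U,X_2)$.

Apply Lemma~\ref{lem:oneshot} with $s=1$, $A_1=X_1$, $Z=X_2$, $W_1=U$ and accuracy $\epsilon/2$, and fix the best realization of all randomness. This gives a function $U_1$ of $X_1$ with $c\le144(R^*(\Delta)+2)/\epsilon$ bits, and a Boolean function $\psi$ with
\[
\Pr\big(\psi(U_1,X_2)\ne Y\big)\le\Delta+\epsilon .
\]
Let $U_2$ be the table $(\psi(u,X_2))_{u\in\{0,1\}^c}$, which is a function of $X_2$. The pair $(U_1,U_2)$ determines $\psi(U_1,X_2)$. Therefore
\[
\RBT(\Delta+\epsilon)\le H(U_1,U_2)\le c+2^c\le2^{c+1},
\]
and $c+1\le300(R^*(\Delta)+1)/\epsilon$.\hfill$\square$

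\subsection{Converse Proofs}

\subsubsection{Proof of Theorem~\ref{thm:ds}}
It remains to prove the first statement. Given a $k$-bit one-shot protocol, let $F(z)$ be the expectation of $(-1)^{\hat Y}$ when the inputs are $X_1$ and $X_1+z$, with $X_1$ uniform on $V^g$. Put $v=(v_1,\dots,v_g)$. Both $F$ and $F(\cdot+v)$ are $k$-bit tests on $V^g$, and they have the same mean under the uniform distribution. By \eqref{eq:source},
\[
\Pr(\hat Y=Y)=\frac12+\frac14\big(\E F(N)-\E F(N+v)\big),
\]
where $N\sim(\sigma*\sigma)^{\otimes g}$. Apply Proposition~\ref{prop:prod} with $\delta=1/(4k^3)$. Each of the two expectations is within $8k^2\delta=2/k$ of the common uniform mean. Hence $\Pr(\hat Y=Y)\le\frac12+\frac1k$.\hfill$\square$

\subsubsection{Proof of Theorem~\ref{thm:main}(ii)}
Consider a single-letter scheme with cost $R$ and error probability at most $\frac12-\beta$. Each bracket in \eqref{eq:cost} is nonnegative, because
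\begin{align*}
H(W|U_1,U_2,T)&\ge H(W|U_0,U_1,U_2,T,X_1,X_2,W_{3-j})\\
&=H(W_j|X_j,U_0,U_j,T).
\end{align*}
So each of the three terms of \eqref{eq:cost} is at most $R$. In particular,
\[
H(U_j|T)-H(U_j|X_j,U_0,T)\le R,\qquad j=1,2.
\]
Put $\epsilon=\beta/6$. We build a one-shot protocol in three steps, using fresh randomness for each application of Lemma~\ref{lem:oneshot}.

\emph{Step 1:} The nodes draw $T$ from the common randomness. Both encoders know $X_0$, so they use a common seed to draw the same $U_0\sim p(\cdot|X_0,T)$.

\emph{Step 2:} For each $j$, apply the lemma with $s=1$, encoder input $(X_j,U_0,T)$ and decoder input $T$, to generate $U_j$ at encoder $j$ and at the decoder. The joint law of $(X_1,X_2,U_0,T)$ and the four generated variables is within $2\epsilon$ of the ideal law. In the ideal law, the two copies of each $U_j$ agree.

\emph{Step 3:} Apply the lemma with $s=2$, $A_j=(X_j,U_0,U_j,T)$ and $Z=(U_1,U_2,T)$, each node using its own copies. Its hypothesis is the bound on the brackets in \eqref{eq:cost}. This step adds at most $\epsilon$ to the distance from the ideal law. The decoder then draws $\hat Y$ from $p(\hat y|u_1,u_2,w,t)$.

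No message of one encoder is needed by the other, so this is a one-shot protocol. Each encoder sends at most $144(R+1)/\epsilon=864(R+1)/\beta$ bits. The output is correct with probability at least $\frac12+\beta-3\epsilon=\frac12+\frac\beta2$. If $\beta>2/k$, Theorem~\ref{thm:ds} forces $864(R+1)/\beta>k$, which is the claim. If $\beta\le2/k$, the claimed lower bound is negative and holds trivially.\hfill$\square$

\appendices

\section{Proof of Proposition~\ref{prop:prg}}\label{app:prg}

For a character $\chi:V\to\{\pm1\}$, write $\hat\sigma(\chi)=\E_\sigma\chi$ and $\hat F(\chi)=\E_\pi[F\chi]$. We first record three properties of tests.

\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item[(a)] $\|\sigma*\tau-\sigma'*\tau\|_k\le\|\sigma-\sigma'\|_k$ for every distribution $\tau$.
\item[(b)] $|\hat\sigma(\chi)|\le\|\sigma-\pi\|_k$ for every nontrivial $\chi$.
\item[(c)] Every $k$-bit test satisfies $\sum_\chi|\hat F(\chi)|\le2^k$.
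\end{enumerate}
\end{lemma}
\begin{proof}
For (a), a translate of a test is a test, since $b$ can be translated. For (b), $\chi(z)=\E[\chi(X)\chi(X+z)]$ is a one-bit test. For (c), by convexity we may take $(a,b,h)$ deterministic. Let $A_i$ and $B_j$ be the indicator functions of $\{a=i\}$ and $\{b=j\}$. Then $\hat F(\chi)=\sum_{i,j}h(i,j)\hat A_i(\chi)\hat B_j(\chi)$. By Cauchy--Schwarz and Parseval's identity,
\[
\sum_\chi|\hat F(\chi)|\le\sum_i\sqrt{\E_\pi A_i}\,\sum_j\sqrt{\E_\pi B_j}\le2^k.\qedhere
\]
\end{proof}

The next lemma replaces a convolution by a sparse subsample of it. The counting step is that of~\cite{GP}.

\begin{lemma}\label{lem:square}
Let $\sigma$ be the empirical distribution of a list $s_1,\dots,s_m\in V$ with $m\ge4^k$. Let $\gamma>0$, and let $d\ge8k/\gamma^2$ be an integer. There is a list of $dm$ vectors whose empirical distribution $\sigma'$ satisfies $\|\sigma'-\sigma*\sigma\|_k\le\gamma$.
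\end{lemma}
\begin{proof}
Draw $dm$ index pairs $(i_e,j_e)$ independently and uniformly from $\{1,\dots,m\}^2$. Fix maps $\alpha,\alpha':\{1,\dots,m\}\to\{0,1\}^k$ and a $\pm1$-valued function $h$. By Hoeffding's inequality,
\begin{equation}\label{eq:hoeff}
\Big|\frac1{dm}\sum_eh\big(\alpha(i_e),\alpha'(j_e)\big)-\frac1{m^2}\sum_{i,j}h\big(\alpha(i),\alpha'(j)\big)\Big|\le\gamma
\end{equation}
fails with probability at most $2e^{-dm\gamma^2/2}\le2e^{-4km}$. The number of triples $(\alpha,\alpha',h)$ is $2^{2km+4^k}\le2^{(2k+1)m}$. Hence some choice of pairs satisfies \eqref{eq:hoeff} for all triples. By convexity, it also does so for all $[-1,1]$-valued $h$.

Take the list $(s_{i_e}+s_{j_e})_e$. For any test, the substitution $X\to X+s_i$ gives
\[
F(s_i+s_j)=\E\big[h\big(a(X+s_i),b(X+s_j)\big)\big].
\]
For each value of $X$ and $(a,b,h)$, apply \eqref{eq:hoeff} with $\alpha(i)=a(X+s_i)$ and $\alpha'(j)=b(X+s_j)$. Averaging proves the lemma.
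\end{proof}

We now prove the proposition. Let $\delta=1/(4k^3)$, and let $w=2^L$ be the least power of two with $w\ge k+\log(2/\delta)$. Then $w\le8k$. Put
\[
\gamma=\frac\delta{2w},\qquad d=\frac{8k}{\gamma^2}=512k^7w^2,\qquad\Lambda=16d^L .
\]
Thus $\Lambda\ge64$ and $\log\Lambda=O(\log^2k)$, and $\Lambda$ does not depend on $D$.

Draw $16D$ vectors independently and uniformly from $\F_2^D$. For each nontrivial $\chi$, their empirical distribution $\sigma_0$ has $|\hat\sigma_0(\chi)|>\frac12$ with probability at most $2e^{-2D}$. Since $2^{D+1}e^{-2D}<1$, we can fix a list with $|\hat\sigma_0(\chi)|\le\frac12$ for all nontrivial $\chi$. By Lemma~\ref{lem:facts}(c),
\begin{equation}\label{eq:mix}
\|\sigma_0^{*w}-\pi\|_k\le2^k2^{-w}\le\delta/2 .
\end{equation}

Apply Lemma~\ref{lem:square} $L$ times. This gives lists of lengths $16Dd^i$ whose empirical distributions satisfy $\|\sigma_{i+1}-\sigma_i*\sigma_i\|_k\le\gamma$. Let $e_i=\|\sigma_i-\sigma_0^{*2^i}\|_k$. The triangle inequality and Lemma~\ref{lem:facts}(a) give $e_{i+1}\le\gamma+2e_i$. Since $e_0=0$, we get $e_L\le w\gamma=\delta/2$. Together with \eqref{eq:mix}, this shows that $\|\sigma_L-\pi\|_k\le\delta$. The last list has length $\Lambda D$.\hfill$\square$

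\section{Proof of Proposition~\ref{prop:prod}}\label{app:prod}

We move all $g$ noise distributions from $\pi$ to $\nu$ together. We then show that the derivative along this path is also the derivative of a bounded, almost low-degree polynomial obtained from tests on a single copy of $V$. We use Markov's inequality for polynomials~\cite{Cheney}: a real polynomial $P$ of degree at most $k$ satisfies
\begin{equation}\label{eq:markov}
\max_{[0,1]}|P'|\le2k^2\max_{[0,1]}|P|.
\end{equation}

Fix a $k$-bit test $F$ on $V^g$, given by $(a,b,h)$. For signed measures $\mu_1,\dots,\mu_g$ on $V$, define the multilinear form
\[
\Phi(\mu_1,\dots,\mu_g)=\sum_{z_1,\dots,z_g}F(z_1,\dots,z_g)\prod_i\mu_i(z_i).
\]
Let $\nu_\theta=\theta\nu+(1-\theta)\pi$ and $\phi(\theta)=\Phi(\nu_\theta,\dots,\nu_\theta)$. It suffices to show that $|\phi'(\theta)|\le8k^2\delta$ for each $\theta\in[0,1]$. Fix such a $\theta$.

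For $z\in V$, let $\sigma_z$ be the translate of $\sigma$ by $z$. For $\eta\in[0,1]$, define
\begin{align*}
\kappa_{z,\eta}&=(1-\eta)\nu_\theta+\eta\sigma_z,\\
G_\eta(z)&=\Phi(\kappa_{z,\eta},\dots,\kappa_{z,\eta}),\\
P(\eta)&=\E_\sigma G_\eta-\E_\pi G_\eta .
\end{align*}

\noindent\underline{Step 1:} $P'(0)=\phi'(\theta)$.

By multilinearity, the derivative of $G_\eta(z)$ at $\eta=0$ is $\sum_i\Phi(\nu_\theta,\dots,\sigma_z-\nu_\theta,\dots,\nu_\theta)$, with the difference in position $i$. The average of $\sigma_z$ is $\nu$ when $z\sim\sigma$, and it is $\pi$ when $z\sim\pi$. Therefore
\[
P'(0)=\sum_i\Phi(\nu_\theta,\dots,\nu-\pi,\dots,\nu_\theta)=\phi'(\theta).
\]

\noindent\underline{Step 2:} $|P(\eta)|\le\delta$ for all $\eta\in[0,1]$.

We show that $G_\eta$ is a $k$-bit test on $V$. Choose $\mathcal I\subseteq\{1,\dots,g\}$ by including each index independently with probability $\eta$. Given $\mathcal I$, choose $B\in V^g$ with independent blocks, where $B[i]\sim\sigma$ for $i\in\mathcal I$ and $B[i]\sim\nu_\theta$ otherwise. Let $C$ be independent and uniform on $V^g$. For $x\in V$, let $x_{\mathcal I}\in V^g$ equal $x$ on the blocks in $\mathcal I$ and zero elsewhere. Define
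\[
a'(x)=a(C+x_{\mathcal I}),\qquad b'(x)=b(C+B+x_{\mathcal I}).
\]
In the pair $(a'(X),b'(X+z))$, the argument of $a$ is uniform and independent of $(\mathcal I,B)$. The argument of $b$ differs from it by $B+z_{\mathcal I}$, whose law is $\kappa_{z,\eta}^{\otimes g}$. So $(a',b',h)$ realizes $G_\eta$, and the bound follows from $\|\sigma-\pi\|_k\le\delta$.

\noindent\underline{Step 3:} $|P'(0)|\le8k^2\delta$.

Write a character of $V^g$ as $\chi=(\chi_1,\dots,\chi_g)$, and let $|\chi|$ be the number of nontrivial $\chi_i$. Then $P=\sum_\chi\hat F(\chi)P_\chi$, where
\[
P_\chi(\eta)=(\E_{z\sim\sigma}-\E_{z\sim\pi})\prod_{i=1}^g\hat\kappa_{z,\eta}(\chi_i).
\]
A trivial $\chi_i$ contributes the factor $1$. A nontrivial $\chi_i$ contributes
\[
\hat\kappa_{z,\eta}(\chi_i)=(1-\eta)\,\theta\,\hat\sigma(\chi_i)^2+\eta\,\chi_i(z)\,\hat\sigma(\chi_i).
\]
This is affine in $\eta$. By Lemma~\ref{lem:facts}(b), its modulus on $[0,1]$ is at most $\delta$, and its slope has modulus at most $2\delta$. So if $|\chi|=s$, then $P_\chi$ has degree at most $s$, and on $[0,1]$,
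\[
|P_\chi|\le2\delta^s,\qquad|P_\chi'|\le4s\delta^s .
\]

Split $P=P_{\le}+P_{>}$ according to whether $|\chi|\le k$ or $|\chi|>k$. Since $\delta\le\frac14$, the sequence $s\delta^s$ is decreasing for $s\geq1$. Lemma~\ref{lem:facts}(c) therefore gives, on $[0,1]$,
\begin{align*}
|P_{>}|&\le2^{k+1}\delta^{k+1}\le\delta,\\
|P_{>}'|&\le4(k+1)2^k\delta^{k+1}\le4\delta .
\end{align*}
By Step~2, $|P_{\le}|\le2\delta$ on $[0,1]$. As $P_\le$ has degree at most $k$, \eqref{eq:markov} gives $|P_{\le}'(0)|\le4k^2\delta$. Hence $|P'(0)|\le4k^2\delta+4\delta\le8k^2\delta$.\hfill$\square$

\section{Proof of Lemma~\ref{lem:oneshot}}\label{app:oneshot}

Write $p_j(w)$ for $p_j(w|A_j)$, and $p(w|Z)$ for the conditional p.m.f.\ of $W$ given $Z$. Set
\[
K=\frac{36}{\epsilon^2},\qquad\tau=\frac{6(R+1)}\epsilon,\qquad J=\Big\lceil\tau+\log\frac{6K}\epsilon\Big\rceil .
\]
Then $J\le18(R+1)/\epsilon$.

\noindent\underline{Step 1} (information densities):
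Let $\imath_j=\log\big(p_j(W_j)/p(W|Z)\big)$, so that $\E\imath_j\le R$. Condition on the inputs and, if $s=2$, on $W_{3-j}$. The map $W_j\mapsto W$ is then injective, so summing over the values of $W_j$ gives $\E2^{-\imath_j}\le1$. By Jensen's inequality,
\[
\E\max\{-\imath_j,0\}\le\E\log(1+2^{-\imath_j})\le1 .
\]
Thus $\E\max\{\imath_j,0\}\le R+1$, and
\begin{equation}\label{eq:dens}
\Pr(\imath_j>\tau\text{ for some }j)\le\frac{2(R+1)}\tau=\frac\epsilon3 .
\end{equation}

\noindent\underline{Step 2} (subadditive priorities):
From the common randomness, draw independent uniform $\lambda_t\in\F_\ell^r$ and $o_{jt}\in\F_\ell$ for $t\ge1$. Let $[x]\in\{0,\dots,\ell-1\}$ represent $x\in\F_\ell$, and define
\begin{align*}
\xi_j(w)&=\sum_{t\ge1}\ell^{-t}\big[\langle\lambda_t,w\rangle+o_{jt}\big],\\
\xi(w)&=\sum_{t\ge1}\ell^{-t}\Big[\langle\lambda_t,w\rangle+\sum_jo_{jt}\Big].
\end{align*}
Each of these is uniform on $[0,1]$. The variables $\xi_j(w)$, indexed by the pairs $(j,w)$, are pairwise independent. Since $[x+x']\le[x]+[x']$,
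\begin{equation}\label{eq:subadd}
\xi\Big(\sum_jw_j\Big)\le\sum_j\xi_j(w_j).
\end{equation}

\noindent\underline{Step 3} (sampling):
Condition on the inputs. For $w$ with $p_j(w)>0$, let $c_j(w)=\min\{1,Kp_j(w)\}$ and
\[
\omega_j(w)=\frac{p_j(w)}{c_j(w)}\,\mathbf 1\{\xi_j(w)\le c_j(w)\}.
\]
Let $\omega_j(w)=0$ for all other $w$, and put $\Omega_j=\sum_w\omega_j(w)$. Then $\E\omega_j(w)=p_j(w)$ and $\E\Omega_j=1$. By pairwise independence,
\[
\operatorname{Var}\Omega_j=\sum_{w:\,p_j(w)>0}p_j(w)^2\Big(\frac1{c_j(w)}-1\Big)\le\frac1K .
\]

Encoder $j$ privately selects $\tilde W_j=w$ with probability $\omega_j(w)/\max\{1,\Omega_j\}$. With the remaining probability, it \emph{aborts} and uses an arbitrary value. Some encoder aborts with probability at most $\sum_j\E|1-\Omega_j|\le2/\sqrt K=\epsilon/3$. Also, for all $w_1,\dots,w_s$,
\begin{align}
\Pr(\text{no abort},\ \tilde W_j=w_j\ \forall j)&\le\E\prod_j\omega_j(w_j)\notag\\
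&=\prod_jp_j(w_j).\label{eq:dom}
\end{align}

\noindent\underline{Step 4} (the decoder's list):
Let $W^\circ=\sum_j\tilde W_j$. The decoder forms
\[
\mathcal L=\{w:\xi(w)\le2K2^\tau p(w|Z)\},
\]
which has expected size at most $2K2^\tau$. Suppose that no encoder aborts and that $p_j(\tilde W_j)\le2^\tau p(W^\circ|Z)$ for every $j$. Then $\xi_j(\tilde W_j)\le Kp_j(\tilde W_j)$, and \eqref{eq:subadd} gives $W^\circ\in\mathcal L$. By \eqref{eq:dens} and \eqref{eq:dom}, the probability that there is no abort and yet $W^\circ\notin\mathcal L$ is at most $\epsilon/3$.

\noindent\underline{Step 5} (hashing):
Draw fresh independent uniform $\alpha_1,\dots,\alpha_J\in\F_\ell^r$ from the common randomness. For each $t$, encoder $j$ sends $[\langle\alpha_t,\tilde W_j\rangle]/\ell\in\mathbb R/\mathbb Z$, rounded to the nearest multiple of $1/16$. This takes $4J\le72(R+1)/\epsilon$ bits. By adding the messages, the decoder learns each $[\langle\alpha_t,W^\circ\rangle]/\ell$ to within $1/16$ on the circle. It outputs an element of $\mathcal L$ that is consistent with all $J$ estimates, or an arbitrary value if there is none.

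A candidate $w\ne W^\circ$ is consistent with the $t$-th estimate only if $[\langle\alpha_t,w-W^\circ\rangle]/\ell$ is within $1/8$ of zero on the circle. This has probability $(2\lfloor\ell/8\rfloor+1)/\ell\le\frac12$, independently over $t$. So a wrong candidate survives with probability at most $2K2^{\tau-J}\le\epsilon/3$.

Altogether, with probability at least $1-\epsilon$, no encoder aborts and $\tilde W=W^\circ$. On this event, \eqref{eq:dom} shows that the conditional law of $(\tilde W_1,\dots,\tilde W_s,\tilde W)$ given the inputs is pointwise at most the ideal one. The average total variation distance is therefore at most $\epsilon$.\hfill$\square$

\end{document}
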